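\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb P}
\newcommand{\gO}{\mathcal O}
\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\V}{\mathscr V}
\newcommand{\Ld}{\mathscr L}
\newcommand{\de}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\hyb}{\mathrm{hyb}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\FS}{\mathrm{FS}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\MA}{MA}
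\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}

\title[Hybrid convergence by comparison]{A short proof of the hybrid convergence of K\"ahler-Einstein measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pille-Schneider proved that the K\"ahler-Einstein volume forms on a degeneration of canonically polarized manifolds converge, in the hybrid space, to an atomic measure read off from the canonical model. We give an elementary proof of this theorem. Its analytic part is one integration by parts on the smooth fibers. It needs neither a priori estimates for the potentials nor a K\"ahler-Einstein metric on the central fiber.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X\to\de^*$ be a projective family of $n$-dimensional complex manifolds over the punctured disk, meromorphic at $t=0$. The hybrid space $X^{\hyb}$ completes the family by placing over the origin the Berkovich analytification $X^{\an}$ of $X$ over $\C((t))$. When the fibers $X_t$ carry K\"ahler-Einstein metrics $\omega_t$, one can ask for the limit of the measures $\omega_t^n$ in this space. For Calabi-Yau fibers, Boucksom and Jonsson \cite{BJ} found a measure of Lebesgue type on the essential skeleton.

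This note concerns the case where $K_{X_t}$ is ample, so that $\omega_t$ exists by the theorem of Aubin and Yau \cite{Au,Y}. If $X$ has semi-stable reduction, it has a canonical model $\X_c\to\de$ in the sense of the Minimal Model Program. Each component $D_i$ of the central fiber of $\X_c$ defines a divisorial valuation $v_i\in X^{\an}$. Our aim is a direct proof of the following theorem of Pille-Schneider \cite[Theorem A]{PS1}.

\begin{theoA}
Let $X\to\de^*$ be a meromorphic degeneration of canonically polarized manifolds of dimension $n$, with semi-stable reduction, and write $\X_{c,0}=\sum_{i\in I}D_i$. Let $\omega_t$ be the K\"ahler metric on $X_t$ with $\Ric(\omega_t)=-\omega_t$. As $t\to0$, the measures $\mu_t=\omega_t^n$ converge weakly on $X^{\hyb}$ to
\[
\mu_0=\sum_{i\in I}\big(K_{\X_c}^n\cdot D_i\big)\,\delta_{v_i}.
\]
This is the non-archimedean Monge-Amp\`ere measure $\MA(\phi_{K_{\X_c}})$ of the model metric defined by $K_{\X_c}$.
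\end{theoA}

We know of two earlier proofs. Both go through the analysis of the degenerating metrics, begun by Tian \cite{T} and carried out in general by Song \cite{S} (see also \cite{SSW,DGG}). The proof in \cite{PS1} uses the singular K\"ahler-Einstein metric on the stable variety $\X_{c,0}$ \cite{BG} and the smooth convergence of $\omega_t$ to it on the regular locus \cite{S}. Song's work rests in turn on the $L^\infty$ theory of degenerate Monge-Amp\`ere equations \cite{Ko,EGZ}. The limit is then transferred to $X^{\hyb}$, viewed as a projective limit over simple normal crossing models. The proof in \cite{PS2} also builds on \cite{S,SSW}. It establishes the stronger fact that the K\"ahler-Einstein metric on $K_{X/\de^*}$ extends continuously to $X^{\hyb}$, and applies Favre's continuity theorem for Monge-Amp\`ere measures \cite{Fav}.

We use none of these results. The hybrid topology only sees quantities of the size of $\log|t|^{-1}$. It turns out to be enough to control the potentials at that scale, and only outside sets of small measure. Such control can be read directly from the equation $\omega_t^n=e^{\psi_t}\nu_t$ that they satisfy. The following statement isolates what is needed. In it, $\X^{\sm}$ is the open subset where $\X\to\de$ is smooth.

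\begin{theoB}
Let $\X\subset\CP^N\times\de$ be a model of a degeneration $X$, with reduced central fiber $\X_0=\sum_{i\in I}D_i$. Let $\theta=m^{-1}\omega_{\FS}$ for some $m>0$, and $\theta_t=\theta|_{X_t}$. For $t\neq0$, let $\omega_t=\theta_t+dd^c\psi_t$ be a K\"ahler form on $X_t$, and write
\[
\mu_t=\omega_t^n=e^{\psi_t}\nu_t .
\]
Assume that the volume forms $\nu_t$ satisfy:
\begin{itemize}
\item[(a)] for every $a>0$, $|t|^a\,\nu_t(X_t)\to0$ as $t\to0$;
\item[(b)] for every compact $K\subset\X^{\sm}$, there is a constant $C_K$ such that $\theta_t^n\le C_K\nu_t$ on $K\cap X_t$ for all $t\ne0$.
\end{itemize}
Then $\mu_t$ converges weakly on $X^{\hyb}$ to $\sum_{i\in I}\big(\int_{D_i}\theta^n\big)\delta_{v_i}$.
\end{theoB}

Here is the idea. For small $t$, a given neighbourhood of $v_i$ contains all points of $X_t$ at which a suitable polynomial $S$ is not too small. We compare $\psi_t$ with a small multiple of $\log\|S\|$, shifted by a small multiple of $\log|t|^{-1}$. The comparison principle then shows that the neighbourhood has mass at least $\int_{D_i}\theta^n$ in the limit, and these lower bounds exhaust the total mass.

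The ingredients are classical. The comparison principle is due to Bedford and Taylor \cite{BT}, and playing it against the measure of sublevel sets is a basic step of Ko\l odziej's method \cite{Ko}. Barriers of the form $\eps\log\|S\|$ go back to Tsuji \cite{Ts}. They appear in \cite{S}, in combination with the maximum principle and with the same reference forms as ours. The bound that gives (a) is an easy case of the volume asymptotics of \cite{BJ}. The final count of masses is also how \cite{PS1} concludes. What is new, to our knowledge, is that these tools suffice.

Section 1 describes the neighbourhoods of a divisorial point in the hybrid space. Section 2 introduces the canonical model and its reference volume forms. In section 3 we deduce Theorem A from Theorem B, and then prove the latter. Section 4 contains two complements, which are not used in the proofs.

\subsubsection*{Conventions and notation}
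The fibers $X_t$ are connected, and the disk $\de$ is shrunk whenever convenient. A \emph{model} of $X$ is a normal complex space $\X$, flat and proper over $\de$, extending $X$ compatibly with its meromorphic structure. It is \emph{semi-stable} if $\X$ is smooth and $\X_0$ is a reduced divisor with simple normal crossings, and $X$ has \emph{semi-stable reduction} if it has such a model.

We set $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and $\Ric(\omega)=-dd^c\log\omega^n$. On $\CP^N$ we write $|Z|^2=\sum_j|Z_j|^2$ and $\omega_{\FS}=dd^c\log|Z|^2$, so that the integral of $\omega_{\FS}^n$ over an $n$-dimensional subvariety is its degree. Finally, $\ell_t=\log|t|^{-1}$.

\section{Non-archimedean preliminaries}

\subsection{Divisorial points and the hybrid space}\label{sec:hyb}
We recall the definitions; see \cite[Appendix A]{BJ} or \cite{Bou} for details. Let $R=\C\{t\}$ be the ring of convergent power series. A projective model $\X\subset\CP^N\times\de$ is cut out by homogeneous polynomials with coefficients in $R$, so we may regard it as a flat projective $R$-scheme.

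Let $D$ be a component of $\X_0$ of multiplicity one. The local ring of $\X$ at the generic point of $D$ is a discrete valuation ring with uniformizer $t$. Hence every non-zero rational function on $\X$ can be written
\begin{equation}\label{eq:unit}
f=t^k\,P/Q,
\end{equation}
where $k=\ord_D(f)$, and $P,Q\in R[Z_0,\dots,Z_N]$ are homogeneous of the same degree and do not vanish identically on $D$. The same holds over $\C[[t]]$, and the valuation $v_D=\ord_D$ is the \emph{divisorial point} of $X^{\an}$ attached to $D$. For a component of multiplicity $b$, one sets $v_D=b^{-1}\ord_D$.

If $\X_0=\sum_i b_iD_i$ and $\Ld$ is a $\Q$-line bundle on $\X$, the Monge-Amp\`ere measure of the model metric $\phi_{\Ld}$ is by definition \cite{BFJ}
\begin{equation}\label{eq:MA}
\MA(\phi_{\Ld})=\sum_i b_i\,(\Ld^n\cdot D_i)\,\delta_{v_{D_i}}.
\end{equation}
By the projection formula, it does not change when $\Ld$ is pulled back to a higher model.

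Fix a small $r\in(0,1)$. Let $A_r\subset R[t^{-1}]$ be the Banach ring of Laurent series $\sum a_kt^k$ for which the norm $\sum_{a_k\neq0}\max(1,|a_k|)\,r^k$ is finite. Then $X$ is a projective scheme over $A_r$, and its Berkovich analytification is the part of the hybrid space lying over $\{|t|\le r\}$. As only $t\to0$ matters, we denote this part by $X^{\hyb}$. It is a compact Hausdorff space, with fiber $X_t$ over $t\neq0$ and $X^{\an}$ over $0$.

Its topology is defined as follows. Each affine open subscheme $U\subset X$ gives an open subset $U^{\hyb}\subset X^{\hyb}$. This subset has the coarsest topology for which the functions $x\mapsto v_x(f)\in\R\cup\{+\infty\}$, $f\in\gO(U)$, are continuous. Here $v_x$ is the semi-valuation $x$ itself if $x\in X^{\an}$, and
\[
v_x(f)=\frac{\log|f(x)|}{\log|t|}\qquad\text{if }x\in X_t,\ t\neq0 .
\]

\subsection{Neighbourhoods of a divisorial point}
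For $S\in R[Z_0,\dots,Z_N]$ homogeneous of degree $q$, put
\[
\|S\|=|S(t,Z)|\,/\,|Z|^q .
\]
This is a bounded continuous function on a neighbourhood of $\X_0$, and $\|SS'\|=\|S\|\,\|S'\|$.

\begin{lem}\label{lem:nbhd}
Let $\X\subset\CP^N\times\de$ be a model, $D$ a component of $\X_0$ of multiplicity one, and $W$ a neighbourhood of $v_D$ in $X^{\hyb}$. There exist $\delta>0$ and a homogeneous $S\in R[Z_0,\dots,Z_N]$ of positive degree, not vanishing identically on $D$, such that for all small $t\neq0$,
\[
\{x\in X_t:\ \|S\|(x)\ge|t|^{\delta}\}\subset W .
\]
\end{lem}

\begin{proof}
We may assume that $Z_0$ does not vanish identically on $D$, so that $v_D\in U^{\hyb}$ for $U=\{Z_0\neq0\}$. By the definition of the topology, $W$ contains a set
\[
\{x\in U^{\hyb}:\ |v_x(f_j)-v_D(f_j)|<2\delta\ \text{ for }1\le j\le p\},
\]
with $\delta>0$ and $f_1,\dots,f_p\in\gO(U)$ non-zero as rational functions (the zero function imposes no condition). Write $f_j=t^{k_j}P_j/Q_j$ as in \eqref{eq:unit}, and set $S=Z_0\prod_jP_jQ_j$.

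Suppose that $x\in X_t$ and $\|S\|(x)\ge|t|^\delta$. Then $x\in U^{\hyb}$. Since all the factors of $\|S\|$ are bounded above, each of them lies in $[C^{-1}|t|^{\delta},C]$ at $x$, with $C$ independent of $x$ and $t$. Therefore, for small $t$,
\[
|v_x(f_j)-k_j|=\frac{\big|\log\|P_j\|(x)-\log\|Q_j\|(x)\big|}{\ell_t}\le\delta+\frac{2\log C}{\ell_t}<2\delta .\qedhere
\]
\end{proof}

To prove convergence to an atomic measure, lower bounds are enough.

\begin{lem}\label{lem:mass}
Let $(v_i)_{i\in I}$ be finitely many distinct points of $X^{\an}$, let $d_i\ge0$, and let $\mu_t$ be positive measures on $X_t$ of total mass $\sum_id_i$. Suppose that $\liminf_{t\to0}\mu_t(W)\ge d_i$ for every $i$ and every open neighbourhood $W$ of $v_i$ in $X^{\hyb}$. Then $\mu_t\to\sum_id_i\delta_{v_i}$ weakly.
\end{lem}

\begin{proof}
Let $g$ be continuous on $X^{\hyb}$, hence bounded, and let $\eta>0$. Choose disjoint open neighbourhoods $W_i$ of the $v_i$ on which $|g-g(v_i)|<\eta$. As the total mass is $\sum_id_i$, the hypothesis forces $\mu_t(W_i)\to d_i$ and $\mu_t(X_t\setminus\bigcup_iW_i)\to0$. Hence $\limsup_{t\to0}|\int g\,d\mu_t-\sum_id_ig(v_i)|\le\eta\sum_id_i$.
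\end{proof}

\section{The canonical model and its volume forms}

In this section $X$ is as in Theorem A, and $\pi:\Y\to\de$ is a semi-stable model. The canonical model is
\[
\X_c=\Proj_{\de}\bigoplus_{k\ge0}\pi_*\gO_{\Y}(kK_{\Y/\de}).
\]
Its existence is presupposed by the statement of Theorem A. We recall it in the form we use.

\begin{theo}[{\cite{BCHM,KNX}; see also \cite[Chapter 7]{KM}}]\label{theo:can}
The above algebra is finitely generated, and $\X_c$ is a model of $X$ with reduced central fiber. The divisor $K_{\X_c/\de}$ is $\Q$-Cartier and relatively ample. For $m$ sufficiently divisible, the sections of $mK_{\X_c/\de}$ and of $mK_{\Y/\de}$ restrict to the same relative pluricanonical forms on $X$.
\end{theo}

Fix such an $m$, and generating sections $s_0,\dots,s_N$ of $mK_{\X_c/\de}$ that embed $\X_c$ in $\CP^N\times\de$. Let $\theta=m^{-1}\omega_{\FS}$. Since $\gO(1)$ restricts to $mK_{\X_c/\de}$, we have
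\begin{equation}\label{eq:deg}
\int_{D_i}\theta^n=m^{-n}\deg D_i=\big(K_{\X_c}^n\cdot D_i\big).
\end{equation}
The same sections define a smooth positive volume form $\nu_t$ on $X_t$. If $\Omega$ is a local generator of $K_{X_t}$ and $s_j=g_j\,\Omega^{\otimes m}$, then
\begin{equation}\label{eq:nu}
\nu_t=\Big(\sum_j|g_j|^2\Big)^{1/m}\,i^{n^2}\Omega\wedge\bar\Omega .
\end{equation}
This does not depend on $\Omega$, and $dd^c\log\nu_t=\theta_t$.

\begin{lem}\label{lem:nu}
We have $\nu_t(X_t)=O(\ell_t^{\,n})$ as $t\to0$. Moreover, the function $\theta_t^n/\nu_t$ on $X$ extends continuously to $\X_c^{\sm}$.
\end{lem}

\begin{proof}
Cover $\Y_0$ by finitely many coordinate charts, each relatively compact in a larger one, on which all $|z_j|<1$ and $t=z_0\cdots z_p$ for some $0\le p\le n$. They cover $X_t$ for small $t$. On such a chart, $K_{\Y/\de}$ has a generator whose restriction to $X_t$ is
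\[
\Omega=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_p}{z_p}\wedge dz_{p+1}\wedge\dots\wedge dz_n .
\]
The $s_j$ are holomorphic sections of $mK_{\Y/\de}$, so the functions $g_j$ in \eqref{eq:nu} are bounded independently of $t$. On the part of $X_t$ in the chart, $z_1,\dots,z_n$ are coordinates, and $|t|\le|z_j|<1$ for $1\le j\le p$. This part therefore has mass $O(\ell_t^{\,p})$, which proves the first claim.

Near a point of $\X_c^{\sm}$, take coordinates $(t,w_1,\dots,w_n)$ and $\Omega=dw_1\wedge\dots\wedge dw_n$. The $g_j$ are then holomorphic in $(t,w)$ and have no common zero. So the densities of $\theta_t^n$ and $\nu_t$ are continuous in $(t,w)$, and the latter is positive.
\end{proof}

\section{Convergence of the measures}

\subsection{Proof of Theorem A}
Define a smooth function $\psi_t$ on $X_t$ by $\omega_t^n=e^{\psi_t}\nu_t$, with $\nu_t$ as in \eqref{eq:nu}. The K\"ahler-Einstein equation gives
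\[
\omega_t=dd^c\log\omega_t^n=\theta_t+dd^c\psi_t .
\]
By Lemma \ref{lem:nu}, conditions (a) and (b) of Theorem B hold on $\X_c$. Theorem B and \eqref{eq:deg} now give $\mu_t\to\mu_0$. Since $\X_{c,0}$ is reduced, $\mu_0=\MA(\phi_{K_{\X_c}})$ by \eqref{eq:MA}.\qed

\subsection{Proof of Theorem B}
We need the comparison principle only for smooth forms, where it follows from Stokes' formula.

\begin{lem}\label{lem:comp}
Let $\alpha$ and $\omega$ be smooth closed semi-positive $(1,1)$-forms on an $n$-dimensional complex manifold $M$. Suppose that $\omega=\alpha+dd^c\rho$, where $\rho$ is smooth and $\{\rho\le0\}$ is compact. Then
\[
\int_{\{\rho<0\}}\omega^n\ge\int_{\{\rho<0\}}\alpha^n .
\]
\end{lem}

\begin{proof}
Set $T=\sum_{k=0}^{n-1}\omega^k\wedge\alpha^{n-1-k}$. If $h:\R\to[0,1]$ is smooth, non-increasing and zero on $[0,\infty)$, then $h(\rho)$ has compact support, and
\[
\int_Mh(\rho)\,(\omega^n-\alpha^n)=\int_Mh(\rho)\,dd^c\rho\wedge T=-\int_Mh'(\rho)\,d\rho\wedge d^c\rho\wedge T\ge0 .
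\]
Now let $h$ increase to the indicator function of $(-\infty,0)$.
\end{proof}

We turn to Theorem B. Put $d_i=\int_{D_i}\theta^n=m^{-n}\deg D_i$. The degree is constant in a flat family and $\X_0$ is reduced, so
\[
\mu_t(X_t)=\int_{X_t}\theta_t^n=m^{-n}\deg X_t=\sum_{i\in I}d_i .
\]
Fix $i\in I$ and an open neighbourhood $W$ of $v_i$. By Lemma \ref{lem:mass}, it suffices to prove that
\begin{equation}\label{eq:goal}
\liminf_{t\to0}\mu_t(W)\ge d_i .
\end{equation}

Take $S$ and $\delta$ from Lemma \ref{lem:nbhd}. With $q=\deg S$, set
\[
\varphi=\frac1{qm}\log\|S\|^2,\qquad c=\frac{\delta}{qm}.
\]
For small $t\ne0$ we then have
\begin{equation}\label{eq:phi}
dd^c\varphi=-\theta_t\ \text{ on }X_t\setminus\{S=0\},\qquad\quad\varphi<-2c\,\ell_t\ \text{ on }X_t\setminus W .
\end{equation}
Fix $\eps\in(0,1)$, and consider the open set
\[
G_t=\{x\in X_t:\ \psi_t(x)<\eps\,(\varphi(x)+c\,\ell_t)\}.
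\]

\smallskip
\noindent\emph{Step 1: comparison on $G_t$.}
The function $\rho=\psi_t-\eps(\varphi+c\,\ell_t)$ is smooth on $M=X_t\setminus\{S=0\}$ and tends to $+\infty$ along $\{S=0\}$. Thus $\{\rho\le0\}$ is compact in $M$, and $G_t=\{\rho<0\}$. By \eqref{eq:phi} we have $\omega_t=(1-\eps)\theta_t+dd^c\rho$ on $M$, so Lemma \ref{lem:comp} gives
\begin{equation}\label{eq:1}
\mu_t(G_t)\ge(1-\eps)^n\int_{G_t}\theta_t^n .
\end{equation}

\smallskip
\noindent\emph{Step 2: the part of $G_t$ outside $W$ is negligible.}
On $G_t\setminus W$ we have $\psi_t<-\eps c\,\ell_t$ by \eqref{eq:phi}, that is, $e^{\psi_t}<|t|^{\eps c}$. Hence, by (a),
\begin{equation}\label{eq:2}
\mu_t(G_t\setminus W)=\int_{G_t\setminus W}e^{\psi_t}\nu_t\le|t|^{\eps c}\,\nu_t(X_t)\longrightarrow0 .
\end{equation}

\smallskip
\noindent\emph{Step 3: $G_t$ captures the volume of $D_i$.}
Let $\V=\X^{\sm}\cap\{S\neq0\}$, and let $\chi:\V\to[0,1]$ be continuous with compact support $K$. As $\varphi$ is bounded on $K$, we have $e^{-\psi_t}\le C|t|^{\eps c}$ on $(K\cap X_t)\setminus G_t$, with $C$ independent of $t$. Hence, by (b),
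\[
\int_{X_t\setminus G_t}\chi\,\theta_t^n\le C_K\int_{(K\cap X_t)\setminus G_t}e^{-\psi_t}\mu_t\le C_KC\,|t|^{\eps c}\,\mu_t(X_t)\longrightarrow0 .
\]
Since $\V\to\de$ is a submersion, the fiber integral of $\chi\,\theta^n$ is continuous at $t=0$. It follows that
\[
\liminf_{t\to0}\int_{G_t}\theta_t^n\ \ge\ \lim_{t\to0}\int_{X_t}\chi\,\theta_t^n=\int_{\X_0}\chi\,\theta^n\ \ge\ \int_{D_i}\chi\,\theta^n .
\]
The set $\V\cap D_i$ is Zariski open and dense in $D_i$, because $\X_0$ is reduced and $S$ does not vanish identically on $D_i$. So it has full measure in $D_i$, and taking the supremum over $\chi$ yields
\begin{equation}\label{eq:3}
\liminf_{t\to0}\int_{G_t}\theta_t^n\ge d_i .
\end{equation}

\smallskip
Since $\mu_t(W)\ge\mu_t(G_t)-\mu_t(G_t\setminus W)$, the estimates \eqref{eq:1}, \eqref{eq:2} and \eqref{eq:3} give
\[
\liminf_{t\to0}\mu_t(W)\ge(1-\eps)^nd_i .
\]
Letting $\eps\to0$ proves \eqref{eq:goal}, and with it Theorem B.\qed

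\section{Complements and remarks}

\subsection{Families without semi-stable reduction}
Any meromorphic degeneration $X$ of canonically polarized manifolds acquires semi-stable reduction after a base change $t=\tau^d$ \cite{KKMS}. Call the new family $X'$. The isometric ring map $A_r\to A_{r^{1/d}}$, $t\mapsto\tau^d$, induces a continuous map $p:(X')^{\hyb}\to X^{\hyb}$, which identifies $X'_\tau$ with $X_{\tau^d}$. The K\"ahler-Einstein measures of $X$ therefore converge to $p_*\mu_0'$, where $\mu_0'$ is the limit given by Theorem A for $X'$.

\subsection{Measures with a limit on a model}
Our proof never identifies the limit of $\mu_t$ on the complex space $\X_c$. Nor does it recover the convergence of the metrics \cite{S} or the hybrid continuity of their potentials \cite{PS2}. When a limit on a model is known, however, Lemma \ref{lem:nbhd} transfers it to $X^{\hyb}$ at once. This gives the following form of \cite[Theorem B]{PS1}.

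\begin{prop}\label{prop:transfer}
Let $\X$ be a model of a projective degeneration $X$, with reduced central fiber $\X_0=\sum_{i\in I}D_i$. Let $\mu_t$ be probability measures on $X_t$ converging weakly on $\X$ to a measure $\mu_\infty$ that gives no mass to nowhere dense analytic subsets of $\X_0$. Then $\mu_t\to\sum_i\mu_\infty(D_i)\,\delta_{v_i}$ weakly on $X^{\hyb}$.
\end{prop}

\begin{proof}
Suppose first that $\X$ is projective. Let $W$ be an open neighbourhood of $v_i$, and take $S$ from Lemma \ref{lem:nbhd}. If $\chi:\{S\neq0\}\to[0,1]$ is continuous with compact support $K$, then $K\cap X_t\subset W$ for small $t$. Thus $\liminf\mu_t(W)\ge\int\chi\,d\mu_\infty$, and the supremum over $\chi$ gives $\liminf\mu_t(W)\ge\mu_\infty(D_i)$. As $\sum_i\mu_\infty(D_i)=1$, Lemma \ref{lem:mass} applies.

In general, Hironaka's theorem provides a projective model $\X'$ with a morphism of models $h:\X'\to\X$. Since $\X$ is normal, $h$ is an isomorphism over the complement of a nowhere dense analytic subset $B$ of $\X_0$. We argue as before with the strict transform of $D_i$, which has multiplicity one, taking $\chi$ supported in $\{S\ne0\}\setminus h^{-1}(B)$.
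\end{proof}

\begin{rem}
The arXiv version of \cite[Theorem B]{PS1} only asks that $\mu_\infty$ give no mass to the singular locus of $\X_0$. This is not quite enough. On $\CP^1\times\de$, the Dirac masses at $(0,t)$ converge in the hybrid space to the Dirac mass at the rigid point $z=0$, which is not divisorial. The K\"ahler-Einstein limit used in \cite{PS1} satisfies the stronger hypothesis of Proposition \ref{prop:transfer}, so the application made there is unaffected.
\end{rem}

\end{document}
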